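# Sharp Hardy and Rellich constants on lattice graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the sharp constant $C(s,d)$ in the Hardy inequality for the $s$-th power of the Laplacian on $\mathbb Z^d$. We expand it to every order in $1/d$, uniformly for $\delta\le s\le d/2-\delta$. The order $s$ may be fractional or grow with the dimension, and all integer orders below $d/2$ are covered at once. We also prove that the sharp discrete Rellich constant equals $d^2(d-4)^2/16$ for $5\le d\le 8$, and is strictly smaller for $d\ge 11$.

## 1. Introduction

Let $\Delta u(n):=\sum_{j=1}^d\big(2u(n)-u(n+e_j)-u(n-e_j)\big)$ be the Laplacian on $\mathbb Z^d$. For real $0<s<d/2$, we are interested in the sharp constant in

$$\langle u,\Delta^s u\rangle\ \ge\ C(s,d)\sum_{n\ne0}\frac{|u(n)|^2}{|n|^{2s}},\qquad u\in C_c(\mathbb Z^d),\quad u(0)=0. \tag{1.1}$$

The cases $s=1$ and $s=2$ are the discrete Hardy and Rellich inequalities. On $\mathbb R^d$ the sharp constant, over $C_0^\infty(\mathbb R^d\setminus\{0\})$, is [5, 12]

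$$A(s,d):=4^s\,\Gamma\Big(\frac{d+2s}{4}\Big)^2\Big/\,\Gamma\Big(\frac{d-2s}{4}\Big)^2 .$$

Taking $u(n)=F(n/R)$ and letting $R\to\infty$ shows that $C(s,d)\le A(s,d)$.

### 1.1 Previous Results

Kapitanski and Laptev [7] gave an explicit lower bound for $C(1,d)$. Gupta [2, Theorems 3.2 and 3.3] proved that $C(s,d)$ is of order $d^s$ for every fixed integer $s$. Gupta [3] and Huang and Ye [6] then showed that $C(s,d)/(2d)^s\to1$. The strongest result we know of is due to Lizama [9], who found the first three terms of the expansion. In all these asymptotic results $s$ is a fixed integer.

Exact values are known for $s=1$. By work of Lizama [8] and Alpay [1], $C(1,d)=A(1,d)$ if and only if $3\le d\le8$. We know of no exact value for $s\ge2$.

### 1.2 Our Contributions

We obtain all terms of the expansion, for real $s$, with a remainder that is uniform in $s$. The main tool is a Hardy inequality with the constant $A(s,d)$ and a shifted weight. We also find the exact Rellich constant in four dimensions.

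Several ideas come from earlier work. Ratios of Riesz kernels are used as Hardy weights in [4], and Riccati comparison is a standard way to bound Bessel ratios [10]. Concentration of the symbol of $\Delta$ is used in [6]. The symmetry decomposition of the unit sphere and the indexing by partitions appear in [9]. Section 6 adapts the rational reciprocal edge fields and local corrections of [1].

We state the results in Section 2. In Section 3 we pass to a bounded operator, which we analyse in Section 4. The expansion is proved in Section 5, and the Rellich inequality in Section 6.

## 2. Main Results

Integrals over the torus $(-\pi,\pi)^d$ are normalised to have mass one, and $\hat u(x):=\sum_n u(n)e^{-in\cdot x}$. The symbol of $\Delta$ is $\omega(x):=\sum_j4\sin^2(x_j/2)$. Put

$$g_\sigma:=\int\omega^{-\sigma}\quad(\sigma<d/2),\qquad B(s,d):=\frac{2d\,g_s}{g_s\,g_{s-2}-g_{s-1}^2}.$$

For example, $1/B(1,d)$ is the return probability of the simple random walk.

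**Theorem 2.1.** *There are functions $b_k(s)$, given by the recursion in Lemma 4.3, with the following property. Let $\delta>0$ and $N\ge1$. For all $d$ and all real $s$ with $\delta\le s\le d/2-\delta$,*

$$C(s,d)=B(s,d)\Big[1+\sum_{k=1}^{N-1}\frac{b_k(s)}{(2d)^k}+O\Big(\frac{(2/3)^s}{d^N}\Big)\Big], \tag{2.1}$$

*where the implied constant depends only on $\delta$ and $N$. Each $b_k$ is a polynomial with rational coefficients in $s$ and finitely many of the numbers $(j^s-1)^{-1}$, $j\ge2$. The first is $b_1(s)=-2s^2/(2^s-1)$.*

*Moreover, for $d\ge d_0(\delta)$, inequality (1.1) has an optimizer in the completion for the norm $\langle u,\Delta^su\rangle^{1/2}$. It is unique up to a scalar, and invariant under signed permutations of the coordinates.*

**Remark.** The choice $\delta=1/2$ covers every integer $1\le s<d/2$. When $s$ is proportional to $d$, the formula $C\approx B$ has an exponentially small relative error.

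**Corollary 2.2.** *For fixed $s>0$, $C(s,d)/(2d)^s$ has a complete asymptotic expansion in powers of $1/d$. Its coefficients are rational if $s$ is an integer. In particular,*

$$C(1,d)=2d-4-\frac{20}{3d}-\frac{253}{9d^2}-\frac{28409}{180d^3}+O(d^{-4}).$$

Let $I_j$ be the modified Bessel functions, and put $r:=I_1/I_0$ and $h(z):=z(1-r(z))$.

**Corollary 2.3.** *Let $z\in(0,1)$ be the solution of $h(z)=s/d$. As $d\to\infty$, uniformly for $\delta\le s\le d/2-\delta$,*

$$C(s,d)=(1+o(1))\,\frac{\big(2d(1-r(z))\big)^s}{2r'(z)}\Big(\frac{e^{zr(z)}}{I_0(z)}\Big)^d\Big(\frac{h'(z)}{1-r(z)}\Big)^{3/2}.$$

Thus $C(s,d)/(2d)^s\to e^{-\tau^2/4}$ if $s/\sqrt d\to\tau$. The fixed-order law breaks down when $s$ reaches the size $\sqrt d$.

**Theorem 2.4.** *Let $0<s<d/2$. For all $u\in C_c(\mathbb Z^d)$,*

$$\langle u,\Delta^su\rangle\ge A(s,d)\sum_{n}\frac{|u(n)|^2}{(|n|^2+3d/4)^s},$$

*and the constant is sharp.*

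**Theorem 2.5 (Rellich inequality).** *We have $C(2,d)=d^2(d-4)^2/16$ for $5\le d\le8$, and $C(2,d)<d^2(d-4)^2/16$ for $d\ge11$.*

**Remark.** We do not decide the dimensions $9$ and $10$ in Theorem 2.5. Nor do we claim that the series in (2.1) converges.

## 3. An equivalent problem on the torus

Let $p_t(n):=\prod_je^{-2t}I_{n_j}(2t)$ be the heat kernel of $\Delta$.

**Lemma 3.1.** *Let $M:=(|n|^2+3d/4)/4$. Then $t^{d/2}e^{M/t}p_t(n)$ is decreasing in $t>0$.*

*Proof.* The function $y=zI_j'/I_j$ solves $zy'+y^2=z^2+j^2$. With $b=j^2+3/4$, the function $Y=z-\frac12+\frac b{2z}$ satisfies

$$zY'+Y^2=z^2+j^2+\Big(1-\frac b{2z}\Big)^2 .$$

Hence $z(Y-y)'\ge-(Y+y)(Y-y)$. Since $Y>y$ near $0$, we have $Y>y$ everywhere. Summing over the coordinates at $z=2t$ gives $t\,\partial_t\log p_t(n)<-d/2+M/t$. ∎

*Proof of Theorem 2.4.* For $0<a<d/2$, the convolution kernel of $\Delta^{-a}$ is

$$G_a(n)=\frac1{\Gamma(a)}\int_0^\infty t^{a-1}p_t(n)\,dt>0 .$$

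Take $a=(d-2s)/4$. The semigroup property gives $G_s*G_a=G_{a+s}$. Apply Chebyshev's integral inequality, for the measure $t^{a-1-d/2}e^{-M/t}dt$, to the increasing function $t^s$ and the decreasing function of Lemma 3.1. Since $d/2=2a+s$, we obtain

$$\frac{G_{a+s}(n)}{G_a(n)}\le\frac{\Gamma(a)}{\Gamma(a+s)}\,M^s\,\frac{\Gamma(d/2-a-s)}{\Gamma(d/2-a)}=\frac{(|n|^2+3d/4)^s}{A(s,d)} .$$

The Schur test with the function $G_a$ now gives, for $\phi\in C_c(\mathbb Z^d)$,

$$\int|\hat\phi|^2\omega^{-s}\le\frac1{A(s,d)}\sum_n(|n|^2+3d/4)^s|\phi(n)|^2 . \tag{3.1}$$

Take $\phi=(|n|^2+3d/4)^{-s}u$ and use $|\langle u,\phi\rangle|^2\le\int|\hat u|^2\omega^s\int|\hat\phi|^2\omega^{-s}$. This proves the inequality. The functions $F(n/R)$ show that the constant is sharp. ∎

Let $\nu$ be the probability measure on the torus with density $\rho:=\omega^{-s}/g_s$, and let $w(n):=|n|^{-s}$. Define an operator $K\ge0$ on $\ell^2(\mathbb Z^d\setminus\{0\})$ by

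$$\langle v,Kv\rangle:=\operatorname{Var}_\nu(\widehat{wv}).$$

It is bounded by (3.1), and it commutes with signed permutations.

**Lemma 3.2.** *We have $C(s,d)=1/(g_s\|K\|)$. Optimizers of (1.1) correspond to eigenvectors of $K$ with eigenvalue $\|K\|$.*

*Proof.* Since $\omega^{-s}$ is integrable, $f\mapsto\int f$ is continuous on $L^2(\omega^sdx)$. Its kernel $\mathcal H$ is the closure of the set of $\hat u$ with $u$ as in (1.1). The map $J:\hat u\mapsto wu$ from $\mathcal H$ to $\ell^2$ has $\|J\|^2=1/C(s,d)$. By duality,

$$\|J^*v\|^2=\min_{c\in\mathbb C}\int|\widehat{wv}-c|^2\omega^{-s}=g_s\langle v,Kv\rangle .$$

Thus $JJ^*=g_sK$, and both claims follow. ∎

From here to the end of Section 5 we assume $\delta\le s\le d/2-\delta$. Implied constants depend only on $\delta$ and on the orders of truncation, and $d$ is large in terms of these. Let $P$, $P'$, $P''$ be the projections onto $|n|=1$, $2\le|n|^2\le m_0$ and $|n|^2>m_0$. Put $P^\perp:=P'+P''$.

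**Lemma 3.3.** *One can choose $m_0=m_0(\delta)$ so that*

$$\|P''KP''\|\le\min\{2^{-s},(1-2^{-s})/8\},\qquad\|P^\perp KP^\perp\|\lesssim2^{-s}d^{m_0}.$$

*Proof.* Let $a=(d-2s)/4\ge\delta/2$. From $\Gamma'(x)/\Gamma(x)\ge\log x-1/x$ we get

$$\log\frac{\Gamma(a+s)}{\Gamma(a)}\ge s\big(\log(a+s)-1-1/a\big).$$

Since $a+s\ge d/4$, this gives

$$A(s,d)\ge(cd^2)^s,\qquad c=c(\delta)>0. \tag{3.2}$$

Jensen's inequality gives $g_s\ge(2d)^{-s}$. Hence, by (3.1),

$$\|P''KP''\|\le\frac{(1+3d/(4m_0))^s}{g_sA(s,d)}\le\Big(\frac2{cd}+\frac3{2cm_0}\Big)^s .$$

As $s\ge\delta$, the first claim follows for large $m_0$ and $d$. Next, $\|P'KP'\|\le\operatorname{tr}P'KP'\le2^{-s}(2d+1)^{m_0}$. The norm of a non-negative block operator is at most the sum of the norms of its diagonal blocks. This gives the second claim. ∎

## 4. Auxiliary Results

Put

$$\epsilon:=(2d)^{-1/2},\qquad X:=2\epsilon\sum_j\cos x_j,\qquad\eta:=(1+s)\epsilon,$$

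so that $\omega=2d(1-\epsilon X)$. Let $\lambda_1:=\operatorname{Var}_\nu(X)$. Then $B(s,d)=1/(g_s\lambda_1)$, and therefore

$$C(s,d)/B(s,d)=\lambda_1/\|K\| . \tag{4.1}$$

**Lemma 4.1.** *The constant function on $\{|n|=1\}$ is an eigenvector of $PKP$ with eigenvalue $\lambda_1\ge1+s/(30d)$. All other eigenvalues are at most $1$.*

*Proof.* Since $\omega^{-s}$ is a multiple of $\int_0^\infty z^{s-1}e^{-z\omega/2}dz$, the measure $\nu$ is a mixture of product measures. Choose $Z>0$ with density proportional to $z^{s-1}(e^{-z}I_0(z))^d$. Given $Z=z$, the $x_j$ are independent with density $e^{z\cos x}/I_0(z)$. Under this density $\cos x_j$ has mean $r$ and variance $r'=1-r/z-r^2$, and $\sin^2x_j$ has mean $r/z$.

By symmetry, $PKP$ is diagonalised by $X$, the functions $\cos x_i-\cos x_j$ and the functions $\sin x_j$. The respective eigenvalues are

$$\lambda_1=2\,\mathbb E r'(Z)+2d\operatorname{Var}r(Z),\qquad2\,\mathbb Er'(Z),\qquad2\,\mathbb E[r(Z)/Z]. \tag{4.2}$$

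We have $2r/z=1-I_2/I_0\le1$. Turán's inequality $I_0I_2\le I_1^2$ gives $2r'=1+I_2/I_0-2r^2\le1$. So the last two eigenvalues are at most $1$.

For $0<z\le1$, the recurrence for $I_j$ gives $z/r\ge2+z^2/(4+z^2/6)$. Hence

$$\frac rz\le\frac12-\frac{3z^2}{56},\qquad r'\ge\frac12-\frac{z^2}5+\frac{z^4}{20},\qquad(z+2)r'\ge1+\frac z{20}. \tag{4.3}$$

In particular, $(2r-h)'=(z+2)r'-1+r\ge0$ on $(0,1]$, and $h(0.9)\ge0.53$. Also

$$h'=1-z(1-r^2)=1-h(1+r).$$

Thus $h'>0$ on $[0,1]$. Moreover $h'>0$ wherever $h=1/2$, and $h'<0$ wherever $h=1$. It follows that $1/2\le h\le1$ on $[1,\infty)$.

The density of $y=\log Z$ has logarithmic derivative $s-dh(e^y)$. This is at most $-0.03d$ on $[\log0.9,0]$, and at most $-\delta$ on $[0,\infty)$. Therefore

$$\mathbb P(Z>1)\lesssim e^{-c'd}\quad\text{for some }c'>0. \tag{4.4}$$

Integration by parts in $y$ gives $\mathbb Eh=s/d$ and $d\operatorname{Cov}(r,h)=\mathbb E[Zr']$. The functions $r$ and $2r-h$ are bounded, and both increase on $(0,1]$. So $\operatorname{Cov}(r,2r-h)\ge-O(e^{-c'd})$. Using (4.2), (4.3) and $h(z)\le z$, we obtain

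$$\lambda_1\ge\mathbb E[(Z+2)r']-O(de^{-c'd})\ge1+\frac s{20d}-O(de^{-c'd}).\qquad∎$$

We shall twice use the following elementary fact. Write a function on $\{|n|=1\}$ as $v=\bar v+v^\circ$, where $\bar v$ is constant and $v^\circ$ has sum zero. Then

$$\sum_{|y|^2=2}\Big|\sum_{x\sim y}v(x)\Big|^2\le(4d-4)\|\bar v\|^2+(2d-2)\|v^\circ\|^2 . \tag{4.5}$$

Indeed, the left side equals $(2d-2)\|v\|^2+|\sum_xv(x)|^2-\frac12\sum_x|v(x)+v(-x)|^2$.

**Lemma 4.2.** *Let $s\le d^{1/4}$ and $M\ge1$, and write $(s)_k:=s(s+1)\cdots(s+k-1)$. Then*

$$\Big\|(1-\epsilon X)^{-s}-\sum_{k<M}\frac{(s)_k}{k!}(\epsilon X)^k\Big\|_{L^4}\lesssim\eta^M .$$

*Proof.* We have $\int e^{\tau X}=I_0(2\epsilon\tau)^d\le e^{\tau^2/2}$. On $\{|\epsilon X|\le1/2\}$ the remainder is $O(\eta^M|X|^Me^{2|X|})$, which has the required norm. The complementary set has measure at most $2e^{-d/4}$. By (3.1) for $\phi=\delta_0$ and (3.2), both applied with the order $8s$, we have $\|(1-\epsilon X)^{-s}\|_{L^8}\le e^{O(s)}$. The polynomial is bounded in $L^8$. By Hölder's inequality, this set contributes at most $e^{O(s)-d/32}\lesssim\eta^M$. ∎

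By Weissler's theorem [11], the Poisson multiplier $3^{-|j|/2}$ is a contraction from $L^2$ to $L^4$ on the circle. Tensorising, and using $\sum_j|n_j|\le|n|^2$, we get

$$\|\hat\phi\|_{L^4}\le3^{m/2}\|\phi\|\qquad\text{if $\phi$ is supported in }|n|^2\le m. \tag{4.6}$$

We have $K=wTw$, where $\widehat{T\phi}:=\rho\,(\hat\phi-\int\rho\hat\phi)$. We now expand $T$ on the invariant functions.

The *type* of $n$ is the partition $\pi=(\pi_1,\dots,\pi_l)$ formed by the non-zero $|n_j|$. We identify a function $\xi$ of partitions with the lattice function $\epsilon^{l}\xi(\pi)$. Its squared $\ell^2$ norm lies between $|\xi(1)|^2$ and $\sum_\pi|\xi(\pi)|^2$, since at most $(2d)^l$ points have type $\pi$. Multiplication by $X$ on the torus becomes

$$(X\xi)(\pi)=(1-2l\epsilon^2)\xi(\pi\cup1)+\sum_{\pi_i=1}\xi(\pi-e_i)+\epsilon\sum_i\xi(\pi+e_i)+\epsilon\sum_{\pi_i>1}\xi(\pi-e_i).$$

Treat $\epsilon$ as a formal variable, and let $R:=\sum_k\frac{(s)_k}{k!}(\epsilon X)^k$. For $\xi$ vanishing at the empty partition, define $T_k$ by

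$$\sum_k\epsilon^kT_k\xi:=\frac{R\xi}{(R1_\emptyset)(\emptyset)}-\frac{(R\xi)(\emptyset)}{(R1_\emptyset)(\emptyset)^2}\,R1_\emptyset .$$

Then $T_0=I$. Each $T_k$ preserves finite supports, and its entries are rational polynomials in $s$ of degree at most $k$. For $s\le d^{1/4}$ and $\xi$ supported in a fixed finite set, Lemma 4.2 and (4.6) give

$$\Big\|T\xi-\sum_{k<M}\epsilon^kT_k\xi\Big\|\lesssim\eta^M\max|\xi| . \tag{4.7}$$

**Lemma 4.3.** *Let $W(\pi):=(\sum\pi_i^2)^{-s}$, $\xi_0:=1_{(1)}$ and $\mu_0:=1$. For $k\ge1$ put $\xi_k(1):=0$ and*

$$\mu_k:=\sum_{j=1}^k(T_j\xi_{k-j})(1),\qquad\xi_k:=\frac1{1-W}\sum_{j=1}^k(WT_j-\mu_j)\xi_{k-j}\quad\text{on }\pi\ne\emptyset,(1).$$

*Let $\tau_k:=(T_k\xi_0)(1)$. Then, as formal series,*

$$\frac{\sum_k\tau_k\epsilon^k}{\sum_k\mu_k\epsilon^k}=1+\sum_{k\ge1}b_k(s)\epsilon^{2k},$$

*where the $b_k$ have the form stated in Theorem 2.1 and satisfy $|b_k(s)|\lesssim(1+s)^{2k}2^{-s}$.*

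*Proof.* The recursion gives the unique formal solution of $WT\xi=\mu\xi$ with $\xi(1)=1$ and leading terms $\xi_0,\mu_0$. The operator $\epsilon X$ is unchanged if we replace $\epsilon$ by $-\epsilon$ and conjugate by $(-1)^l$. Hence $\mu_k=\tau_k=0$ for odd $k$.

By induction, each $\xi_k$ is supported in a finite set independent of $s$, and

$$|\mu_k|\lesssim(1+s)^k,\qquad|\xi_k|\lesssim(1+s)^kW. \tag{4.8}$$

Since $W\le2^{-s}$ off $(1)$, we get $|\mu_k-\tau_k|\lesssim(1+s)^k2^{-s}$. This gives the bound on $b_k$. Their form follows from $W/(1-W)=(j^s-1)^{-1}$ with $j=\sum\pi_i^2$. Finally, $\xi_1=\frac{2s}{2^s-1}1_{(1,1)}$, so $-b_1=\mu_2-\tau_2=2s^2/(2^s-1)$. ∎

## 5. Proof of the asymptotic results

*Proof of Theorem 2.1.* We always have $0<C/B\le1$. So (2.1) is trivial for bounded $d$, and we may take $d$ large. By Lemmas 3.3 and 4.1, $1\le\lambda_1\le\|K\|\le\lambda_1+O(2^{-s}d^{m_0})$. Thus (4.1) gives

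$$0\le1-C/B\lesssim2^{-s}d^{m_0}. \tag{5.1}$$

*Step 1: the case $s\ge d^{1/4}$.* Here every power of $d$ or of $s$ is $O((4/3)^s)$. So (2.1) follows from (5.1) and the bound on $b_k$. On the orthogonal complement of $\xi_0$, the form of $K$ is at most $1+O(2^{-s}d^{m_0})<\lambda_1$. Hence $\|K\|$ is a simple eigenvalue with an invariant eigenvector.

In the remaining steps $s\le d^{1/4}$, so $\eta\lesssim d^{-1/4}$.

*Step 2: invariant functions.* By Lemma 4.2,

$$\|\rho-1-s\epsilon X\|_{L^4}\lesssim\eta^2 . \tag{5.2}$$

Together with (4.6), this gives $\|P'KP'\|\le2^{-s}(1+O(\eta))$. By Lemma 3.3,

$$\|P^\perp KP^\perp\|\le1-\gamma,\qquad\gamma:=\tfrac34(1-2^{-s}). \tag{5.3}$$

On the space $\mathcal S$ of invariant functions, $P$ has rank one. By the min-max principle, the spectrum of $K|_{\mathcal S}$ above $1-\gamma$ consists of one simple eigenvalue $\lambda\ge\lambda_1$.

Take $\xi=\sum_{k<M}\epsilon^k\xi_k$, $\mu=\sum_{k<M}\epsilon^k\mu_k$ and $v=\xi/w$. Then $\|v\|\ge1$. In the expression $Kv-\mu v=wT\xi-\mu\xi/w$, all terms of order below $M$ cancel. By (4.7) and (4.8), the rest has norm $O(\eta^M)$. Since $\mu=1+o(1)$, the point of the spectrum near $\mu$ is $\lambda$. Therefore

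$$\lambda=\sum_{k<M}\mu_k\epsilon^k+O(\eta^M),\qquad\lambda_1=\sum_{k<M}\tau_k\epsilon^k+O(\eta^M), \tag{5.4}$$

where the second formula follows directly from (4.7).

*Step 3: the other functions.* Let $v\perp\mathcal S$ and $v_1:=Pv$. By symmetry $\int\rho\hat v_1=0$, so $\widehat{Tv_1}=\rho\hat v_1$. By (4.5), $\|P^\perp Xv_1\|^2\le\epsilon^2(2d-1)\|v_1\|^2\le\|v_1\|^2$. Hence (5.2) and (4.6) give

$$\|P^\perp Kv_1\|\le\kappa\|v_1\|,\qquad\kappa=2^{-s/2}s\epsilon\,(1+O(\eta)).$$

Using Lemma 4.1 and (5.3), we obtain

$$\langle v,Kv\rangle\le\Big(1+\frac{\kappa^2}\gamma\Big)\|v\|^2=\Big(1+\big(\tfrac43+o(1)\big)\frac{s^2\epsilon^2}{2^s-1}\Big)\|v\|^2 .$$

On the other hand, (5.4) and Lemma 4.1 give

$$\lambda\ge1+\frac s{30d}+\frac{2s^2\epsilon^2}{2^s-1}-O(\eta^4),\qquad\eta^4=o(s/d).$$

So $\|K\|=\lambda$, and this eigenvalue is simple. With Step 1 and Lemma 3.2, this proves the statement about optimizers.

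*Step 4: the remainder.* Put $E_M:=C/B-1-\sum_{1\le k<M}b_k(2d)^{-k}$. By (4.1) and (5.4), $|E_M|\lesssim\eta^{2M}\lesssim d^{-M/2}$. By (5.1) and Lemma 4.3, also $|E_M|\lesssim2^{-s}d^{m_0}$. For $M=8(N+m_0)$ we conclude that

$$|E_M|\lesssim(2^{-s}d^{m_0})^{3/4}(d^{-M/2})^{1/4}\lesssim(2/3)^sd^{-N}.$$

The terms with $N\le k<M$ obey the same bound by Lemma 4.3. This proves (2.1). ∎

*Proof of Corollary 2.2.* We have $(2d)^s/B=\lambda_1\int(1-\epsilon X)^{-s}$. By Lemma 4.2 and (5.4), both factors have expansions in $\epsilon^2$ whose coefficients are rational polynomials in $s$. Now apply Theorem 2.1.

For $s=1$, the recursion amounts to solving $|n|^2\Delta u=Cu$ in powers of $x=1/(2d)$, with $u(0)=0$ and $u=1$ on the unit sphere. The values of $u$ on the types $(1,1)$ and $(2)$ are

$$u_{11}=4x+20x^2+\tfrac{436}3x^3+\tfrac{66848}{45}x^4+\cdots,\qquad u_2=\tfrac43x+\tfrac{64}9x^2+\tfrac{610}9x^3+\cdots .$$

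Substitute these into $C=2d-(2d-2)u_{11}-u_2$. ∎

*Proof of Corollary 2.3.* Passing to subsequences, we may assume that $s$ is bounded or that $s\to\infty$. In the first case both sides are asymptotic to $(2d)^s$.

In the second case we apply Laplace's method to the density of $\log Z$ from Lemma 4.1. Its maximum is at $\log z$, where $z<0.9$, and its logarithm has second derivative $-dzh'(z)\asymp-s$ there. The estimates are uniform because $h'\asymp1$ on $[0,1]$ and because of (4.4). We get

$$g_s=(1+o(1))\frac{(z/2)^s}{\Gamma(s)}\big(e^{-z}I_0(z)\big)^d\sqrt{\frac{2\pi}{dzh'}},\qquad\lambda_1=2r'+\frac{2zr'^2}{h'}+o(1)=\frac{2r'(1-r)}{h'}+o(1).$$

The result follows from $C=(1+o(1))/(g_s\lambda_1)$, Stirling's formula and $s=dz(1-r)$. ∎

## 6. Rellich inequality in low dimensions

The notation in this section is independent of Sections 3–5. We may assume that $u$ is real. Let $5\le d\le8$, and put $c_0:=d(d-4)/4$, so that $A(2,d)=c_0^2$. Let $v(n):=u(n)/|n|^2$, with $v(0):=0$, and

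$$c_{xy}:=\frac{|x|^2+|y|^2}2,\qquad H(v):=\sum_{\text{edges }xy}c_{xy}\big(v(x)-v(y)\big)^2 .$$

Summation by parts gives $\langle\Delta u,v\rangle=H(v)-d\|v\|^2$. Expanding $\sum_{n\ne0}(\Delta u-c_0v)^2\ge0$, we obtain

$$\|\Delta u\|^2-c_0^2\|v\|^2\ge|\Delta u(0)|^2+2c_0\Big(H(v)-\frac{d^2}4\|v\|^2\Big). \tag{6.1}$$

Choose numbers $\theta_{xy}=1/\theta_{yx}>0$ on the edges avoiding the origin, and put $\theta_{x0}:=0$. Since $(a-b)^2\ge(1-\theta)a^2+(1-1/\theta)b^2$,

$$H(v)\ge\sum_{x\ne0}V(x)v(x)^2,\qquad V(x):=\sum_{y\sim x}c_{xy}(1-\theta_{xy}). \tag{6.2}$$

Put $k:=d/4$, $\beta:=k(k+1)/2$, $p:=k+2$ and $q:=(k+1)(k+2)/2$. If $t=|x|^2$, the neighbours of $x$ have $|y|^2=t+2m$, where $m$ runs over the $2d$ numbers $\frac12\pm x_j$. Then $c:=c_{xy}=t+m$. Reversing the edge changes the sign of $m$, and $k^2<4\beta$. So we may choose

$$\theta_{xy}:=\frac{c^2-kmc+\beta m^2}{c^2+kmc+\beta m^2},\qquad c(1-\theta_{xy})=\frac{2km(t+m)^2}{t^2+pmt+qm^2}. \tag{6.3}$$

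**Lemma 6.1.** *With the choice (6.3), $V(x)\ge d^2/4$, except possibly when $x$ has type $(1)$, $(11)$, $(111)$ or $(1111)$, or when $d=8$ and $x$ has type $(11111)$ or $(21)$.*

*Proof.* Polynomial division gives

$$c(1-\theta_{xy})=2k\Big[m-\frac{km^2}t+\frac{\beta m^3}{t^2}-\frac{\beta q}{t^2}\,\frac{m^5}{t^2+pmt+qm^2}\Big].$$

We have $\sum m=4k$, $\sum m^2=2t+2k$ and $\sum m^3=3t+k$. Hence, for $t\ge2$,

$$V(x)-\frac{d^2}4=\frac{2k\beta q}{t^2}\sum_{j=1}^d\big(L(x_j)-\Phi_t(x_j)\big),$$

where

$$L(a):=\frac1q\Big(\frac{3-k}{1+k}a^2+\frac14\Big),\qquad\Phi_t(a):=\sum_{m=1/2\pm a}\frac{m^5}{t^2+pmt+qm^2}.$$

Both functions are even. We compare them at integers $a\ge0$ with $a^2\le t$.

*Case $a=0$.* Here $\Phi_t(0)\le1/(16t^2)<1/24\le L(0)$.

*Case $a=1$.* The positive term of $\Phi_t(1)$ decreases in $t$. It is below $L(1)$ at $t=5$ if $d\le7$, and at $t=6$ if $d=8$. The points with smaller $t$ and a coordinate $\pm1$ are the listed exceptions.

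*Case $a=2$.* For $t\ge14$, the positive term of $\Phi_t(2)$ is below $L(2)$. For $4\le t\le13$, substitution gives the following bounds.

| $d$ | 5 | 6 | 7 | 8 |
|---|---|---|---|---|
| $\Phi_t(2)\le$ | 0.44 | 0.37 | 0.33 | 0.281 |
| $L(2)\ge$ | 0.91 | 0.60 | 0.40 | 0.263 |

For $d=8$, $\Phi_t(2)$ exceeds $L(2)$ only at $t=8,9,10$, and by less than $0.02$. Such a point has at most two coordinates $\pm2$ and at least one zero coordinate. The latter contributes $L(0)-\Phi_t(0)>0.04$, which covers the loss.

*Case $a\ge3$.* Let $b=a^2-1/4\ge35/4$, so that $t\ge b+1/4$. Adding the two fractions, we get

$$\Phi_t(a)=\frac{(5b^2+5b+1)t^2-pb(2b^2+4b+1)t+qb^2(3b+1)}{t^4+pt^2(t-b)+q(t^2-pbt+qb^2)} .$$

The denominator is at least $t^4$, since $p^2<4q$. As $q\le3p/2$, the numerator is at most

$$(5b^2+5b+1)t^2-p(2b^3-b^2/2)t\le5.59\,b^2t^2-1.94\,pb^3t .$$

Maximising over $t>0$ gives

$$\Phi_t(a)\le\frac{4\cdot5.59^3}{27\cdot1.94^2p^2}<\frac7{p^2}<L(3)\le L(a).\qquad∎$$

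*Proof of Theorem 2.5.* By (6.3), the values of $V$ at the exceptional types are as follows, rounded down. The edge to the origin contributes $1/2$ at type $(1)$.

| $d$ | $d^2/4$ | $(1)$ | $(11)$ | $(111)$ | $(1111)$ | $(11111)$ | $(21)$ |
|---|---|---|---|---|---|---|---|
| 5 | 6.25 | 8.51 | 6.54 | 6.64 | 6.65 | | |
| 6 | 9 | 11.02 | 9.02 | 9.28 | 9.38 | | |
| 7 | 12.25 | 13.64 | 11.77 | 12.251 | 12.49 | | |
| 8 | 16 | 16.32 | 14.77 | 15.51 | 15.96 | 16.17 | 17.48 |

For $d=5,6$ we have $V\ge d^2/4$ everywhere. For $d=7$, change $\theta$ to $0.4$ on the edges from type $(1)$ to type $(11)$. The values of $V$ at these types become $13.10$ and $12.39$, and no other value changes. In these three dimensions, (6.1) and (6.2) give $C(2,d)\ge c_0^2$.

For $d=8$, we change $\theta$ on six classes of edges.

| edge | $(1)\to(11)$ | $(1)\to(2)$ | $(11)\to(111)$ | $(11)\to(21)$ | $(111)\to(211)$ | $(1111)\to(2111)$ |
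|---|---|---|---|---|---|---|
| $\theta$ | 0.4 | 0.2 | 0.485 | 0.26 | 0.32 | 0.38 |

The values of $V$ at the affected types become, rounded down:

| type | $(1)$ | $(2)$ | $(11)$ | $(111)$ | $(1111)$ | $(21)$ | $(211)$ | $(2111)$ |
|---|---|---|---|---|---|---|---|---|
| $V$ | 15.1 | 16.75 | 16.13 | 16.06 | 16.03 | 16.17 | 16.06 | 16.24 |

It remains to recover the deficit $0.9$ on the unit sphere. Write the restriction of $v$ to that sphere as $\bar v+v^\circ$, as in (4.5). Then $|\Delta u(0)|^2=16\|\bar v\|^2=2c_0\|\bar v\|^2$.

If $y$ has type $(11)$, with neighbours $x,x'$ on the unit sphere, we estimate its two inner edges together:

$$(v(x)-v(y))^2+(v(x')-v(y))^2\ge v(x)^2+v(x')^2-\frac\theta2\big(v(x)+v(x')\big)^2+2\Big(1-\frac1\theta\Big)v(y)^2 .$$

Here $\theta=0.4$ and $c=3/2$. Summing over $y$ and using (4.5) improves (6.2) by $7c\theta\|v^\circ\|^2\ge\|v^\circ\|^2$. Together with the term $|\Delta u(0)|^2$ in (6.1), this raises the coefficient on the unit sphere from $15.1$ to $16.1$. Hence $C(2,8)\ge c_0^2$. Since $C\le A$, equality holds for $5\le d\le8$.

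Finally, $u=\delta_{e_1}$ gives $C(2,d)\le4d^2+2d$, which is less than $A(2,d)$ for $d\ge13$. For $d=11,12$, take $u=1,\frac15,\frac1{50}$ on the types $(1),(11),(111)$, and $u=0$ elsewhere. This gives $C(2,11)<357$ and $C(2,12)<429$, whereas $A(2,11)>370$ and $A(2,12)=576$. ∎
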